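\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\sur}{\mathfrak{s}}
\newcommand{\ret}{\mathfrak{r}}
\newcommand{\Wulff}{\mathscr{W}}
\newcommand{\Ball}{\mathscr{U}}
\newcommand{\KRW}{\mathrm{KRW}}
\newcommand{\lc}{\lambda_{\mathrm c}}
\newcommand{\lexp}{\lambda_{\mathrm{exp}}}
\newcommand{\lsat}{\lambda_{\mathrm{sat}}}
\newcommand{\hA}[1]{\ensuremath{[\mathrm{A}_{#1}]}}
\newcommand{\hH}{\ensuremath{[\mathrm{H}_0]}}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[A short proof of the saturation criterion]{A short proof of the saturation criterion\\ for exponentially decaying interactions}
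\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For coupling constants \(J_x=\psi(x)e^{-|x|}\) on \(\Z^d\), with \(\psi\) sub-exponential, Aoun, Ioffe, Ott and Velenik determined when the 2-point function decays at the same rate as \(J\) on a whole interval of parameters. We give a short proof of their theorem. The hard direction is reduced to the triangle inequality, applied to the last step of a path. This yields an explicit lower bound on the mass gap, valid for every norm and every prefactor.
\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Introduction}

In a ferromagnetic system, correlations cannot decay faster than the interaction. When the interaction decays exponentially, its rate is therefore a ceiling for the inverse correlation length. Aoun, Ioffe, Ott and Velenik~\cite{AIOV} discovered that this ceiling can be attained on a whole interval of high temperatures. This phenomenon, called \emph{saturation}, can destroy the analyticity of the correlation length even in dimension one. According to their main theorem, saturation in a given direction is decided by the convergence of one series.

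That convergence implies saturation follows by summing a geometric series. The difficulty is in the converse. In~\cite[Section~4]{AIOV}, the 2-point function between \(0\) and \(ns\) is bounded below using paths made of many short steps followed by one giant step. The short steps are taken in a cone, and the path is confined to a tube so that the giant step points in the right direction. Controlling the effect of this confinement requires a two-sided estimate of the series in terms of the local profile of the unit ball. The one-dimensional case, in which no confinement is needed, is treated in a few lines in~\cite{PRE}.

We keep the giant step and remove the confinement. After \(m\) short steps \(y_1,\dots,y_m\), the length of the jump to the point \(mLs\) satisfies
\begin{equation}\label{eq:idea}
	\Bigl|mLs-\sum_{i=1}^m y_i\Bigr|\le\sum_{i=1}^m|Ls-y_i| .
\end{equation}
Each short step can thus be charged separately for the detour it causes. The sum over paths becomes an \(m\)th power, as in the one-dimensional computation of~\cite{PRE}. Moreover, if the norm is differentiable at \(s\), the extra charge disappears as \(L\to\infty\), and the proof is over. Otherwise, the hypotheses of the theorem force the unit ball to have a conical point, and the lattice points along the axis suffice. The argument involves no tube, no estimate of the series in terms of the profile, no limit theorem and no convexity property of the inverse correlation length.

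Aoun, Ott and Velenik~\cite[Theorem~3.3]{AOV} later obtained a criterion free of regularity assumptions: saturation occurs if and only if the series converges for \emph{some} dual vector. The theorem of~\cite{AIOV} tests a single prescribed dual vector, so deducing it from~\cite{AOV} still requires an argument at corners, such as the one in Section~\ref{sec:corner}. We do not use~\cite{AOV}. As a complement, Section~\ref{sec:general} recovers its criterion from the same paths. The proof in~\cite{AOV} is in an appendix that we were unable to consult, so we make no line-by-line comparison with it and claim no priority for Section~\ref{sec:general}.

\subsection{Framework and notation}

The setting is that of~\cite{AIOV}, which we cite with the numbering of the arXiv version. We write \(|\cdot|\) for a fixed norm on \(\R^d\), \(\|\cdot\|\) for the Euclidean norm and \(\dist\) for the Euclidean distance. For \(x\in\R^d\), \([x]\) is the lattice point such that \(x-[x]\in[-\frac12,\frac12)^d\). The coupling constants are \(J_0=0\) and
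\[
	J_y=\psi(y)e^{-|y|}\quad(y\in\Z^d\setminus\{0\}),\qquad
	\psi>0,\qquad \lim_{|y|\to\infty}\frac{\log\psi(y)}{|y|}=0,
\]
normalized by \(\sum_yJ_y=1\). A model is a family of translation-invariant 2-point functions \(G_\lambda(x,y)\), indexed by \(\lambda\in(0,\lc)\), where \(0<\lc\le\infty\). The norm, \(\psi\) and \(G_\lambda\) are invariant under permutations and sign changes of the coordinates.

For a walk \(\gamma=(\gamma_0,\dots,\gamma_k)\) in \(\Z^d\), let \(|\gamma|=k\) and \(J(\gamma)=\prod_{i=1}^kJ_{\gamma_i-\gamma_{i-1}}\). The killed random walk has 2-point function \(G^{\KRW}_\mu(x,y)=\sum_{\gamma:x\to y}\mu^{|\gamma|}J(\gamma)\).

The inverse correlation length in direction \(s\in\Sph\) is
\[
	\nu_s(\lambda)=-\lim_{n\to\infty}\frac1n\log G_\lambda(0,[ns]),
\]
and \(\lexp=\min\bigl(\lc,\inf\{\lambda:\inf_s\nu_s(\lambda)=0\}\bigr)\).

\subsection{Assumptions}

We keep the labels of~\cite{AIOV}, omitting the clauses that we do not need. The following are required for all \(\lambda\in(0,\lc)\) and \(x,y,z\in\Z^d\).
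\begin{itemize}
	\item[\hA0] \(G_\lambda\) is non-negative and bounded.
	\item[\hA1] \(G_\lambda(x,y)\ge a_\lambda G_\lambda(x,z)G_\lambda(z,y)\) for some \(a_\lambda>0\).
	\item[\hA2] \(G_\lambda(x,y)\) is non-decreasing in \(\lambda\).
	\item[\hA3] \(G_\lambda(x,y)\le C\,G^{\KRW}_{\alpha\lambda}(x,y)\) for some \(C=C(\lambda)\) and some \(\alpha>0\) independent of \(\lambda\).
	\item[\hA4] There are \(c_\lambda,C_\lambda>0\) such that \(G_\lambda(x,y)\ge c_\lambda\sum_{\gamma\in\Gamma}C_\lambda^{|\gamma|}J(\gamma)\) for every set \(\Gamma\) of self-avoiding walks from \(x\) to \(y\).
\end{itemize}
The verification of these properties for particular models (Ising, Potts, XY and others) is a separate matter, treated in~\cite[Appendix~A]{AIOV}. One half of the theorem also involves a condition on the prefactor.
\begin{itemize}
	\item[\hH] There are \(C_\psi^\pm>0\) and a function \(\psi_0\) such that \(C_\psi^-\psi_0(\|y\|_1)\le\psi(y)\le C_\psi^+\psi_0(\|y\|_1)\) for all \(y\ne0\).
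\end{itemize}

\subsection{Surcharge function and quasi-isotropy}

Let \(\Ball\) be the unit ball of \(|\cdot|\) and let \(\Wulff=\{t\in\R^d:t\cdot x\le|x|\text{ for all }x\}\). A vector \(t\in\Wulff\) is \emph{dual} to \(s\) if \(t\cdot s=|s|\). For \(t\in\Wulff\), the \emph{surcharge function} \(\sur_t(x)=|x|-t\cdot x\) is non-negative, subadditive and positively homogeneous. If \(t\) is dual to \(s\), then \(\sur_t(s)=0\), and hence
\begin{equation}\label{eq:mono}
	\sur_t(x+Ls)\le\sur_t(x)\qquad(x\in\R^d,\ L\ge0).
\end{equation}

Set \(s_0=s/|s|\) and \(\hat t=t/\|t\|\). The dual vector \(t\) is \emph{admissible} if, in some neighborhood of \(s_0\), \(\partial\Ball\) coincides with a graph
\begin{equation}\label{eq:graph}
	\{s_0+w-f(w)\hat t\,:\,w\in t^\perp,\ \|w\|<\varepsilon\},
\end{equation}
where \(f\ge0\) is convex and \(f(0)=0\). In that case, \(\partial\Ball\) is \emph{quasi-isotropic} in direction \(s\) if there are \(c_\pm>0\) and a non-negative, non-decreasing convex function \(g\) such that
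\begin{equation}\label{eq:qi}
	c_-g(\|w\|)\le f(w)\le c_+g(\|w\|)\qquad(w\in t^\perp,\ 0<\|w\|<\varepsilon).
\end{equation}

\subsection{Main theorem}

The series that governs saturation is
\[
	\tilde\Xi(t)=\sum_{y\ne0}\psi(y)e^{-\sur_t(y)}=\sum_yJ_ye^{t\cdot y}.
\]

\begin{theorem}[{\cite[Theorem~1.1]{AIOV}}]\label{thm:main}
	Assume \hA0--\hA4 and let \(s\in\Sph\).
	\begin{enumerate}
		\item If \(\tilde\Xi(t)<\infty\) for some \(t\) dual to \(s\), then there is \(\lambda_0\in(0,\lexp]\) such that \(\nu_s(\lambda)=|s|\) for all \(\lambda\in(0,\lambda_0)\).
		\item Assume \hH. If \(\tilde\Xi(t)=\infty\) for some admissible \(t\) dual to \(s\) for which \(\partial\Ball\) is quasi-isotropic in direction \(s\), then \(\nu_s(\lambda)<|s|\) for all \(\lambda\in(0,\lc)\), and in particular for all \(\lambda\in(0,\lexp)\).
	\end{enumerate}
	In the first case, there is \(\lsat\in(0,\lexp]\) such that \(\nu_s(\lambda)=|s|\) for \(\lambda<\lsat\) and \(\nu_s(\lambda)<|s|\) for \(\lambda>\lsat\).
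\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}: organization of the paper}

By Lemma~\ref{lem:basic} and \hA2, the function \(\lambda\mapsto\nu_s(\lambda)\) is well defined, non-increasing and at most \(|s|\). Let
\[
	\lsat=\sup\{\lambda\in(0,\lc):\nu_s(\lambda)=|s|\},\qquad\sup\varnothing=0.
\]
Then \(\nu_s=|s|\) on \((0,\lsat)\) and \(\nu_s<|s|\) on \((\lsat,\lc)\). The last assertion of Lemma~\ref{lem:basic} gives \(\lsat\le\lexp\).

It remains to decide whether \(\lsat>0\). In the first case this holds by Lemma~\ref{lem:sum}, and we take \(\lambda_0=\lsat\). In the second case, Lemmas~\ref{lem:gap} and~\ref{lem:div} give \(\nu_s(\lambda)<|s|\) for every \(\lambda\). \qed

\medskip
Sections~\ref{sec:basic} and~\ref{sec:sum} contain routine arguments, included for completeness. The new argument is in Section~\ref{sec:nonsum}. Section~\ref{sec:general} plays no role in the proof.

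\section{Basic properties}\label{sec:basic}

The following standard facts (compare~\cite[Section~2]{AIOV}) serve only to define \(\nu_s\) and to locate \(\lsat\).

\begin{lemma}\label{lem:basic}
	Assume \hA0, \hA1 and \hA4, and let \(\lambda\in(0,\lc)\). Then \(\nu_s(\lambda)\) exists and lies in \([0,|s|]\) for every \(s\). If it is positive for one \(s\), then \(\inf_s\nu_s(\lambda)>0\).
\end{lemma}

\begin{proof}
	By \hA4, \(G_\lambda>0\) and \(G_\lambda(0,x)\ge c_\lambda C_\lambda J_x\). Let \(\varphi(x)=-\log G_\lambda(0,[x])\) for \(x\in\R^d\). This function is locally bounded, and bounded below by \hA0. Since \([x+y]-[x]-[y]\) takes finitely many values, two applications of \hA1 give \(\varphi(x+y)\le\varphi(x)+\varphi(y)+K\) for some constant \(K\). By Fekete's subadditive lemma, \(\nu(x)=\lim_{r\to\infty}\varphi(rx)/r\) exists. It is subadditive, positively homogeneous, invariant under lattice symmetries, and satisfies \(0\le\nu(x)\le|x|\).

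	Thus \(\nu\) is a seminorm, and its kernel is a subspace invariant under permutations and sign changes of the coordinates. Such a subspace is \(\{0\}\) or \(\R^d\), so \(\nu\) is either a norm or identically zero.
\end{proof}

\section{The summable case}\label{sec:sum}

Here the argument is that of~\cite[Lemmas~3.1 and~3.2]{AIOV}.

\begin{lemma}\label{lem:sum}
	Assume \hA3 and let \(t\) be dual to \(s\). If \(\lambda\in(0,\lc)\) and \(\alpha\lambda\tilde\Xi(t)<1\), then \(\nu_s(\lambda)\ge|s|\).
\end{lemma}

\begin{proof}
	Distribute the factor \(e^{t\cdot x}\) over the steps of a walk from \(0\) to \(x\), and then forget the endpoint:
	\[
		e^{t\cdot x}G_\lambda(0,x)\le Ce^{t\cdot x}G^{\KRW}_{\alpha\lambda}(0,x)\le C\sum_{k\ge0}\bigl(\alpha\lambda\tilde\Xi(t)\bigr)^k<\infty .
	\]
	Take \(x=[ns]\), for which \(t\cdot x=n|s|+O(1)\).
\end{proof}

\section{The non-summable case}\label{sec:nonsum}

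Fix \(s\in\Sph\) and a dual vector \(t\). By~\eqref{eq:mono}, the decreasing limit
\[
	\ret(y)=\lim_{L\to\infty}\sur_t(Ls-y)
\]
exists for every \(y\in\R^d\). It is the cost of returning to the axis \(\R s\), by one very long jump, after a step \(y\). (Up to a linear term, it is the Busemann function of the ray \(\R_+s\).) Set
\[
	\Xi^*(t)=\sum_{y\in\Z^d:\,t\cdot y>0}\psi(y)e^{-\sur_t(y)-\ret(y)} .
\]

\subsection{A lower bound on the mass gap}

\begin{lemma}\label{lem:gap}
	Assume \hA4 and let \(\lambda\in(0,\lc)\). Let \(F\subset\{y\in\Z^d:t\cdot y>0\}\) be finite and non-empty, and let \(L|s|>\max_{y\in F}t\cdot y\). Then
	\begin{equation}\label{eq:gap}
		|s|-\nu_s(\lambda)\ge\frac1L\log\Bigl(C_\lambda\sum_{y\in F}\psi(y)e^{-\sur_t(y)-\sur_t(Ls-y)}\Bigr).
	\end{equation}
	In particular, if \(\Xi^*(t)=\infty\), then \(\nu_s(\lambda)<|s|\) for every \(\lambda\in(0,\lc)\).
\end{lemma}

\begin{proof}
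	Let \(m=\lfloor n/L\rfloor\). To each \((y_1,\dots,y_m)\in F^m\), associate the walk from \(0\) to \([ns]\) with steps \(y_1,\dots,y_m,z\), where
	\[
		z=[ns]-\sum_{i=1}^my_i=\sum_{i=1}^m(Ls-y_i)+O(1).
	\]
	All error terms refer to \(n\to\infty\) and are uniform in \(y_1,\dots,y_m\). By the choice of \(L\), we have \(t\cdot z>0\) for large \(n\). Every step then increases the scalar product with \(t\), so the walk is self-avoiding. Since \(|z|=O(n)\), we have \(\psi(z)\ge e^{-o(n)}\), and~\eqref{eq:idea} gives
	\[
		J_z\ge e^{-o(n)}\prod_{i=1}^me^{-|Ls-y_i|}.
	\]
	Summing over \(F^m\) in \hA4, we obtain
	\[
		G_\lambda(0,[ns])\ge e^{-o(n)}\Bigl(C_\lambda\sum_{y\in F}\psi(y)e^{-|y|-|Ls-y|}\Bigr)^{m}.
	\]
	This proves~\eqref{eq:gap}, because \(|y|+|Ls-y|=L|s|+\sur_t(y)+\sur_t(Ls-y)\).

	If \(\Xi^*(t)=\infty\), choose \(F\) such that \(C_\lambda\sum_{y\in F}\psi(y)e^{-\sur_t(y)-\ret(y)}>1\). The right-hand side of~\eqref{eq:gap} is then positive for large \(L\).
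\end{proof}

\begin{remark}
	If the norm is differentiable at \(s\), then \(|Ls-y|=L|s|-t\cdot y+o(1)\), that is, \(\ret\equiv0\). Since the terms with \(t\cdot y\le0\) contribute at most \(\sum_yJ_y=1\) to \(\tilde\Xi(t)\),
	\begin{equation}\label{eq:smooth}
		\ret\equiv0\quad\Longrightarrow\quad\Xi^*(t)\ge\tilde\Xi(t)-1 .
	\end{equation}
	In such directions the proof is already complete, without \hH\ or quasi-isotropy.
\end{remark}

\subsection{Corners}\label{sec:corner}

We use quasi-isotropy only through the following dichotomy.

\begin{lemma}\label{lem:dich}
	Suppose that \(t\) is admissible and that~\eqref{eq:qi} holds. Then either \(\ret\equiv0\), or there is \(\kappa>0\) such that
	\begin{equation}\label{eq:cone}
		\sur_t(y)\ge\kappa\dist(y,\R s)\qquad\text{for all }y\in\R^d.
	\end{equation}
\end{lemma}

\begin{proof}
	If \(d=1\), then \(\ret\equiv0\). Otherwise, fix a unit vector \(v\in t^\perp\). By convexity, \(f(\tau v)/\tau\) decreases to a limit as \(\tau\downarrow0\). By~\eqref{eq:qi}, \(f(w)\) and \(f(\|w\|v)\) agree up to a constant factor. Hence either \(f(w)=o(\|w\|)\) as \(w\to0\), or there is \(a>0\) such that \(f(w)\ge a\|w\|\) whenever \(\|w\|<\varepsilon\).

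	Fix \(y\) and set \(x=Ls-y\), so that \(x/|x|=s_0+O(1/L)\). For large \(L\), \eqref{eq:graph} gives
	\[
		x/|x|=s_0+w-f(w)\hat t,\qquad w\in t^\perp,\quad\|w\|=O(1/L).
	\]
	Taking the scalar product with \(t\) yields \(\sur_t(x)=\|t\|\,|x|f(w)\). In the first case, this is \(O(L)\,o(1/L)\), so \(\ret(y)=0\). In the second case,
	\[
		\dist(y,\R s)\le\bigl\|x-|x|s_0\bigr\|\le|x|\bigl(\|w\|+f(w)\bigr)\le\frac{1+a^{-1}}{\|t\|}\,\sur_t(x).
	\]
	Since \(\sur_t(x)\le\sur_t(-y)\) by~\eqref{eq:mono}, replacing \(y\) by \(-y\) gives~\eqref{eq:cone}.
\end{proof}

\begin{lemma}\label{lem:div}
	Assume \hH\ and the hypotheses of Lemma~\ref{lem:dich}. If \(\tilde\Xi(t)=\infty\), then \(\Xi^*(t)=\infty\).
\end{lemma}

\begin{proof}
	By~\eqref{eq:smooth} and Lemma~\ref{lem:dich}, we may assume~\eqref{eq:cone}. We compare both series with \(\sum_\ell\psi_0(\ell)\). Let \(u=s/\|s\|_1\).

	Suppose that \(\|y\|_1=\ell\), and let \(ru\) be the point of \(\R s\) closest to \(y\). Then \(\bigl|\ell-|r|\bigr|\le\sqrt d\,\dist(y,\R s)\), so one of the two points \(\pm\ell u\) lies within distance \((1+\sqrt d)\dist(y,\R s)\) of \(y\). By~\eqref{eq:cone},
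	\[
		\sum_{y\in\Z^d:\,\|y\|_1=\ell}e^{-\sur_t(y)}\le2\sup_{x\in\R^d}\sum_{y\in\Z^d}e^{-\kappa\|y-x\|/(1+\sqrt d)}<\infty .
	\]
	The bound does not depend on \(\ell\), so \(\tilde\Xi(t)=\infty\) and \hH\ imply \(\sum_\ell\psi_0(\ell)=\infty\).

	For each \(\ell\ge1\), round every coordinate of \(\ell u\) up or down so as to obtain \(y_\ell\in\Z^d\) with \(\|y_\ell\|_1=\ell\). This is possible because \(\|\ell u\|_1=\ell\) is an integer. The vectors \(\delta_\ell=y_\ell-\ell u\) are bounded, so \(t\cdot y_\ell>0\) for large \(\ell\). By~\eqref{eq:mono},
	\[
		\sur_t(y_\ell)+\ret(y_\ell)\le\sur_t(\delta_\ell)+\sur_t(-\delta_\ell)=2|\delta_\ell|=O(1).
	\]
	By \hH, the terms \(y=y_\ell\) alone make \(\Xi^*(t)\) diverge.
\end{proof}

\section{Complement: when quasi-isotropy fails}\label{sec:general}

At an arbitrary corner, the triangle inequality~\eqref{eq:idea} can be replaced by Cram\'er's classical exponential tilting. Together with Lemma~\ref{lem:sum}, the next statement gives the criterion of~\cite[Theorem~3.3]{AOV}.

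\begin{lemma}
	Assume \hA4. If \(\nu_s(\lambda)=|s|\), then \(\tilde\Xi(t)\le1+C_\lambda^{-1}\) for some \(t\) dual to \(s\).
\end{lemma}

\begin{proof}
	Let \(\mu=C_\lambda/(1+C_\lambda)\). By loop erasure, every walk is a self-avoiding walk with a closed walk attached to each vertex. For \(G^{\KRW}_\mu\), the closed walks at a given vertex have total weight at most \((1-\mu)^{-1}\). Since \(\mu/(1-\mu)=C_\lambda\), \hA4 gives \(G_\lambda\ge c_\lambda(1-\mu)G^{\KRW}_\mu\). We may therefore ignore self-avoidance.

	Fix a finite non-empty \(F\subset\Z^d\setminus\{0\}\) and \(L\) with \(L|s|>\max_{y\in F}|y|\). Let \(t\) minimize
	\[
		Z(h)=\sum_{y\in F}J_ye^{h\cdot(y-Ls)}
	\]
	over \(h\in\Wulff\). Let \(S_m\) be a sum of \(m\) independent steps with law \(J_ye^{t\cdot(y-Ls)}/Z(t)\) on \(F\), and let \(b\) be the mean of one step. Minimality gives \((h-t)\cdot(b-Ls)\ge0\) for all \(h\in\Wulff\), that is, \(\sur_t(Ls-b)=0\). Hence \(\sur_t(mLs-S_m)\le2|S_m-mb|\), which has expectation \(O(\sqrt m)\). Using the walks from the proof of Lemma~\ref{lem:gap} and then Jensen's inequality,
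	\[
		G_\lambda(0,[ns])\ge e^{-o(n)}\bigl(\mu Z(t)\bigr)^m\,\mathbb{E}\bigl[e^{-\sur_t(mLs-S_m)}\bigr]\ge e^{-o(n)}\bigl(\mu Z(t)\bigr)^m .
	\]
	Since \(\nu_s(\lambda)=|s|\), it follows that
	\[
		\mu\,e^{L\sur_t(s)}\sum_{y\in F}J_ye^{t\cdot y}\le1 .
	\]
	Now let \(F\uparrow\Z^d\setminus\{0\}\) and \(L\to\infty\), along a sequence for which \(t\) converges in \(\Wulff\). The sum stays bounded away from \(0\), so the limit satisfies \(\sur_t(s)=0\) and is dual to \(s\). By Fatou's lemma, it also satisfies \(\tilde\Xi(t)\le1/\mu\).
\end{proof}

\end{document}
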